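# Arbitrary steady populations of an elementary quantum system in environments out of thermal equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** An atom near a body whose temperature differs from that of the surrounding radiation can be cooled or inverted, but the Born–Markov theory confines each of its transitions between the two temperatures. We prove that a passive, linear body with a few sharp resonances removes this restriction. For an $N$-level atom with distinct levels and transition frequencies, and for any two unequal temperatures, $2(N-1)$ resonances suffice to bring the atom arbitrarily close to any prescribed mixture of its levels. The resonances can lie in any given frequency window. The result concerns the exact Hamiltonian evolution and holds at all sufficiently late times. In particular, even a two-level atom can be cooled almost perfectly, or inverted almost completely, by an arbitrarily small temperature difference.

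## Introduction

A small quantum system weakly coupled to one thermal reservoir relaxes to its Gibbs state. With two reservoirs, the outcome depends on how the contact is made. Which states can an atom reach if its only resource is the thermal radiation of two sources?

Bellomo, Messina and Antezza [1] studied this question for a three-level $\Lambda$ atom near a body at temperature $T_\mathrm M$, inside walls at temperature $T_\mathrm W$. They predicted cooling below both temperatures and inversion of the two lower levels. The theory was then extended to $N$ levels [2] and applied to thermal machines [3]. It rests on the Born–Markov approximation, in which the upward and downward rates of each transition obey, with $\hbar=k_B=1$,

$$\frac{\Gamma(-\omega)}{\Gamma(\omega)}=e^{-\omega/T_{\rm eff}(\omega)},\qquad T_{\min}\le T_{\rm eff}(\omega)\le T_{\max}.\tag{1}$$

Here $T_{\min}$ and $T_{\max}$ are the lower and the higher of $T_\mathrm M$ and $T_\mathrm W$. Whatever the body, a two-level atom is then never colder than $T_{\min}$ and never inverted. The top level of a $\Lambda$ atom holds less than one third of the population. For any level scheme, population ratios are bounded by products of the factors (1) along paths [4], and all effects vanish with the temperature difference.

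Wider ranges have been obtained by adding structure. Auxiliary machines create virtual temperatures outside $[T_{\min},T_{\max}]$ [5], with optimal values set by their dimension and energy gaps [6,7]. Other schemes use optomechanical or motional couplings [8,9], or take as their starting point an interaction containing products of reservoir operators [10,11]. Ref. [10] relates such products to strong coupling. Narrow-band thermal light can drive two qubits towards a pure entangled state when its source is very hot [12].

Here we keep the ingredients of ref. [1]: one atom, dipole coupling, a linear environment and two fixed temperatures. Does any restriction on the populations survive beyond the Born–Markov approximation? Is a minimal temperature difference, or a third level, required? We show that the answer to both questions is no. The mechanism is a process in which the atom decays by absorbing $\ell$ photons from one resonance of the body and emitting $\ell+1$ photons into another. Such bichromatic processes are known [13–15], and the case $\ell=1$ has been observed with a single Rydberg atom [14]. Their balance condition is an instance of a virtual temperature [5]. The new result is that they can dominate the exact long-time dynamics and make every population vector accessible.

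## Atomic dynamics

The atom has Hamiltonian $H_A=\sum_{m=1}^NE_m|m\rangle\langle m|$, with $N\ge2$ and lowest energy zero. Its dipole component $D$ along the local field has vanishing diagonal elements, and a transition is allowed if $D_{mm'}\ne0$. We assume that the levels are non-degenerate, that the allowed transitions have different frequencies, and that they connect all levels. The atom of ref. [1] is of this kind.

We describe the body by finitely many harmonic resonances coupled to continua [16,17]. With $N_j=a_j^\dagger a_j$, the total Hamiltonian is

$$\begin{aligned}
H&=H_S+H_R+\sqrt\kappa\sum_sX_sB_s,\\
H_S&=H_A+\sum_j(\Omega_j+\delta_j)N_j+gV,\\
V&=-D\sum_j\lambda_j(a_j+a_j^\dagger),\qquad X_s=\sum_jc_{sj}(a_j+a_j^\dagger)+gY_s .
\end{aligned}\tag{2}$$

The small parameters $g$ and $\kappa$ set the scales of the dipole coupling and of the linewidths. The $\delta_j$ are small detunings, $\lambda_j>0$, and the $c_{sj}$ are real. The finitely many channels $s$ are independent Bose fields $B_s$ with free Hamiltonian $H_R$. Absorption channels are at $T_s=T_\mathrm M$ and radiation channels at $T_s=T_\mathrm W$, both positive. The arbitrary Hermitian atomic operators $Y_s$ account for direct decay of the atom into the continua.

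Let $G_s(t)$ be the free correlation function of $B_s$, and $S_s(\omega)=\int dt\,e^{i\omega t}G_s(t)$. For $\omega>0$,

$$S_s(\omega)=J_s(\omega)[1+n(\omega,T_s)],\qquad S_s(-\omega)=J_s(\omega)\,n(\omega,T_s),$$

where $n(\omega,T)=(e^{\omega/T}-1)^{-1}$. We assume that $G_s(0)$ and $\int dt\,(1+|t|)|G_s(t)|$ are finite. This holds for $J_s\propto\omega$ or $\omega^3$ with a Gaussian cutoff.

Without the atom, the stationary field is linear in the free fields $B_s$. Its spectrum is therefore a positive combination of the two thermal spectra, and the Born–Markov approximation applied to it gives eq. (1).

Resonance $j$ has linewidth $\kappa\gamma_j$, assumed non-zero, and a temperature $T_j\in[T_{\min},T_{\max}]$ defined by

$$\gamma_j=\sum_sc_{sj}^2J_s(\Omega_j),\qquad \bar n_j=n(\Omega_j,T_j)=\frac1{\gamma_j}\sum_sc_{sj}^2J_s(\Omega_j)\,n(\Omega_j,T_s).\tag{3}$$

Fix an integer $\ell\ge1$ and a tree of $N-1$ allowed transitions connecting all levels. Each transition $e$ of the tree has upper level $e_+$, lower level $e_-$ and frequency $\omega_e$. We give it a *source* resonance $j=e$ and a *target* resonance $j=\bar e$ such that

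$$(\ell+1)\Omega_{\bar e}-\ell\,\Omega_e=\omega_e .\tag{4}$$

The body may have further *spectator* resonances. At $t=0$ the channels are thermal and uncorrelated with the rest. The atom and the resonances are in any state whose mean photon number is below a fixed bound. We denote the exact reduced state of the atom by $\rho(t)$.

**Steady state.** *For almost every choice of the source and spectator frequencies and of the $\lambda_j$, there are detunings $\delta_{\bar e}(g)=O(g^2)$, with all other $\delta_j=0$, for which*

$$\Big\|\rho(t)-\sum_mp_m|m\rangle\langle m|\Big\|_1\to0\quad\text{as}\quad g\to0,\quad \frac{\kappa}{g^{2\ell+1}}\to0,\quad\kappa t\to\infty,\tag{5}$$

*uniformly in the initial state. The probabilities $p_m$ are fixed by*

$$\frac{p_{e_+}}{p_{e_-}}=\exp\Big[\frac{\ell\,\Omega_e}{T_e}-\frac{(\ell+1)\Omega_{\bar e}}{T_{\bar e}}\Big].\tag{6}$$

*The exceptional parameters and the detunings do not depend on the channels or on the temperatures.*

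Explicitly, for every $\epsilon>0$ there is an $\eta>0$ such that the error is below $\epsilon$ whenever $0<g<\eta$, $0<\kappa<\eta g^{2\ell+1}$ and $t>1/(\eta\kappa)$. A fixed body with non-zero $g$ and $\kappa$ thus keeps the atom near the state (6) for ever.

Our main conclusion follows.

**Reachable states.** *Let $T_\mathrm M\ne T_\mathrm W$. Given any mixture of the atomic levels, any $\epsilon>0$ and any open interval $I$ of positive frequencies, there is a body of the form (2), with $2(N-1)$ resonances all in $I$, that keeps the atom within $\epsilon$ of this mixture at all sufficiently late times.*

To deduce this, we may suppose that all prescribed populations are positive. Choose generic $\Omega_e\in I$. For large $\ell$, the frequencies $\Omega_{\bar e}=\Omega_e+(\omega_e-\Omega_e)/(\ell+1)$ also lie in $I$. Take one channel of each kind, with $J_s>0$ on $I$. By eq. (3), the $c_{sj}$ can set each $T_j$ independently to any value in $[T_{\min},T_{\max}]$. The exponent in eq. (6) equals

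$$-\frac{\omega_e}{T_{\bar e}}+\ell\,\Omega_e\Big(\frac1{T_e}-\frac1{T_{\bar e}}\Big),\tag{7}$$

and its range exhausts the real line as $\ell$ grows. Every set of ratios along the tree is therefore attained. If the frequencies are not restricted to a window, one can instead keep $\ell=1$ and increase $\Omega_e$.

We now derive eq. (5) in three steps. The letter $C$ denotes constants independent of $g$, $\kappa$ and $t$.

### Dressed levels

Let $H_0=H_A+\sum_j\Omega_jN_j$, with product eigenstates $|m,\mathbf r\rangle$, where $r_j$ is the photon number in resonance $j$. By eq. (4), the states

$$\alpha_e=|e_+;\ \ell\text{ photons in }e\rangle,\qquad\beta_e=|e_-;\ \ell+1\text{ photons in }\bar e\rangle,$$

with all other resonances empty, are degenerate. We establish the following property.

**(D)** For small $g>0$, each eigenvalue of $H_0$ splits into simple eigenvalues $\varepsilon_\mu$ of $H_S$. As $g\to0$, the eigenvectors $\psi_\mu(g)$ tend to product states, except that each pair $\alpha_e,\beta_e$ is replaced by $\psi_e^\pm=(\alpha_e\pm e^{i\theta_e}\beta_e)/\sqrt2$. The splitting of this doublet is of exact order $g^{2\ell+1}$. Any other two given levels are separated by at least a constant times $g^2$.

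For almost every choice, no non-trivial integer combination of the source and spectator frequencies is a rational combination of the $E_m$. Suppose that $\phi=|m,\mathbf r\rangle$ and $\phi'=|m',\mathbf r'\rangle$ are distinct and degenerate. Eliminating $\Omega_{\bar e}$ by eq. (4), we find that their spectator numbers agree and that

$$r'_{\bar e}-r_{\bar e}=(\ell+1)q_e,\qquad r'_e-r_e=-\ell q_e,\qquad E_{m'}-E_m+\sum_eq_e\omega_e=0,\tag{8}$$

with integers $q_e$ not all zero. Degenerate states thus differ by at least $2\ell+1\ge3$ photons. In particular, the $\Omega_j$ differ from each other and from all atomic Bohr frequencies. Since photon numbers are non-negative, eq. (8) also shows that $\alpha_e$ and $\beta_e$ span a whole eigenspace.

The operators $V$ and $N_j$ are relatively bounded with respect to $H_0$, whose resolvent is compact. Analytic perturbation theory [18] therefore applies to each eigenvalue, with convergence in the norm $\|(1+H_0)\psi\|$. Each application of $V$ changes one photon number by one. Hence, for $\delta_j=O(g^2)$, the effective Hamiltonian of each eigenspace is diagonal up to $O(g^3)$. Its shifts are $\sum_j\delta_jr_j+g^2K(\phi)$, where

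$$\begin{gathered}
K(\phi)=\sum_j\lambda_j^2\big[\xi_m(\Omega_j)+r_j\chi_m(\Omega_j)\big],\\
\xi_m(z)=\sum_k\frac{|D_{mk}|^2}{E_m-E_k-z},\qquad\chi_m(z)=\xi_m(z)+\xi_m(-z).
\end{gathered}\tag{9}$$

Let $\Pi$ project on the span of $\alpha_e$ and $\beta_e$, and let $\Pi'=1-\Pi$. The nearby eigenvalues solve $\det[h(z)-z]=0$, with

$$h(z)=\Pi H_S\Pi+g^2\,\Pi V\Pi'(z-\Pi'H_S\Pi')^{-1}\Pi'V\Pi .$$

We impose $h_{\alpha\alpha}(z_e)=h_{\beta\beta}(z_e)=z_e$ for all $e$. At $g=0$, the Jacobian of these equations in the unknowns $(z_e,\delta_{\bar e})$ is invertible. The implicit function theorem gives a solution, with

$$(\ell+1)\delta_{\bar e}=g^2[K(\alpha_e)-K(\beta_e)]+O(g^3).\tag{10}$$

Expanding the resolvent, we obtain

$$h_{\beta\alpha}(z_e)=-g^{2\ell+1}\lambda_e^\ell\lambda_{\bar e}^{\ell+1}\sqrt{\ell!(\ell+1)!}\;\mathcal A_e+O(g^{2\ell+2}).\tag{11}$$

Here $\mathcal A_e$ is a sum over all orderings of the $\ell$ absorptions and $\ell+1$ emissions, and over all intermediate atomic levels. Each term is a product of $2\ell+1$ dipole elements divided by $2\ell$ energy denominators.

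To see that $\mathcal A_e\ne0$, write $\Omega_e=\omega_e+(\ell+1)x$ and $\Omega_{\bar e}=\omega_e+\ell x$. After $i$ emissions and $i'$ absorptions, with the atom in level $k$, the denominator is

$$E_{e_+}-E_k-(i-i')\omega_e+[(\ell+1)i'-\ell i]\,x .$$

The square bracket vanishes only at the two ends of the path, so $\mathcal A_e$ is a rational function of $x$. A pole of order $2\ell$ at $x=0$ requires every step to change the atomic energy by $\pm\omega_e$. Since the transition frequencies are distinct, only one path does so. It alternates between $e_+$ and $e_-$, emitting on the way down and absorbing on the way up. Its denominators are $x,2x,\dots,\ell x$ and their negatives. Thus

$$\mathcal A_e=\frac{(-1)^\ell D_{e_-e_+}|D_{e_-e_+}|^{2\ell}}{(\ell!)^2\,x^{2\ell}}\,[1+O(x)],$$

and $\mathcal A_e$ has only finitely many zeros, which we avoid. As $\partial_zh=O(g^2)$, the two eigenvalues are $z_e\pm|h_{\beta\alpha}(z_e)|[1+O(g^2)]$, and the eigenvectors tend to $\psi_e^\pm$.

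It remains to show that all other degeneracies are lifted at order $g^2$. By eqs. (8) and (10), the coefficient of $g^2$ in the splitting of $\phi'$ and $\phi$ is

$$K(\phi')-K(\phi)+\sum_eq_e[K(\alpha_e)-K(\beta_e)]=\sum_j\lambda_j^2f_j(\Omega_j),$$

where $f_j=\sum_k(b_k\xi_k+v_{jk}\chi_k)$. Writing $\mathbf 1_k$ for the unit vector of level $k$,

$$\begin{aligned}
\mathbf b&=\mathbf 1_{m'}-\mathbf 1_m+\sum_eq_e(\mathbf 1_{e_+}-\mathbf 1_{e_-}),\\
\mathbf v_j&=r'_j\mathbf 1_{m'}-r_j\mathbf 1_m+\begin{cases}q_e\ell\,\mathbf 1_{e_+},&j=e,\\-q_e(\ell+1)\mathbf 1_{e_-},&j=\bar e,\\0,&j\text{ a spectator}.\end{cases}
\end{aligned}$$

By eq. (8), the entries of each of these vectors sum to zero, and $\sum_kb_kE_k=0$. If some rational function $f_j$ is not identically zero, the splitting is non-zero for almost all parameters. There are countably many pairs $\phi,\phi'$, so this can be arranged for all such pairs at once.

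Suppose instead that every $f_j$ vanishes identically. For an allowed transition between $k$ and $k'$, taken in either order, the residue at $z=E_k-E_{k'}$ gives

$$b_k=v_{jk'}-v_{jk}.\tag{12}$$

Hence $b_{k'}=-b_k$, and $v_{jk}+b_k/2$ is constant along allowed transitions. Connectedness and the zero sums give $\mathbf v_j=-\mathbf b/2$.

If $\mathbf b\ne0$, all its entries have the same modulus, so $N$ is even. But $\mathbf v_j$ has at most three non-zero entries, so $N=2$, which contradicts $\sum_kb_kE_k=0$. Therefore $\mathbf b=\mathbf v_j=0$.

For any $e$ with $q_e\ne0$, the equations $\mathbf v_e=\mathbf v_{\bar e}=0$ force $\{m,m'\}=\{e_+,e_-\}$, so there is only one such $e$. Ordering the pair so that $m=e_+$, we get $q_e=1$ from $\mathbf b=0$. The equations $\mathbf v_j=0$ then give $\phi=\alpha_e$ and $\phi'=\beta_e$. This proves (D).

The same residues show that $\chi_m-\chi_{m'}$ is not identically zero for $m\ne m'$. We may therefore also assume

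$$\chi_m(\Omega_j)\ne\chi_{m'}(\Omega_j)\qquad(m\ne m').\tag{13}$$

### Exact evolution

We use the Gaussian character of the channels, in the spirit of the error estimates for the Redfield equation in ref. [19]. Time-uniform estimates for finite systems are given in ref. [20]. Here the photon numbers are unbounded, and the gaps close as $g\to0$.

Purify the initial state to a vector $\Psi$. Each free field can then be written as $A_s(t)+A_s^\dagger(t)$, with $A_s(t)\Psi=0$ and $[A_s(t),A_s^\dagger(t')]=G_s(t-t')$. In the Heisenberg picture, $A_s(t)$ becomes

$$A_s(t)-i\sqrt\kappa\int_0^tdu\,G_s(u)X_s(t-u).\tag{14}$$

This operator commutes with every operator $O(t)$ of the atom and the resonances. In the Heisenberg equation for $O$, we move it to the right and its adjoint to the left. The result is the exact identity

$$\begin{aligned}
\frac{d\langle O\rangle}{dt}=i\langle[H_S,O]\rangle+\kappa\sum_s\int_0^tdu\,\Big\{&G_s(u)\big\langle[X_s,O](t)\,X_s(t-u)\big\rangle\\
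&-G_s^*(u)\big\langle X_s(t-u)\,[X_s,O](t)\big\rangle\Big\}.
\end{aligned}\tag{15}$$

The resonances obey

$$\dot a_j=-i(\Omega_j+\delta_j)a_j+ig\lambda_jD-i\sqrt\kappa\sum_sc_{sj}B_s.\tag{16}$$

With eq. (14), these are linear Volterra equations driven by free fields and bounded atomic operators. Therefore $M(t)^2=\sup_{t'\le t}\langle1+\sum_jN_j(t')\rangle$ is finite at finite times. Equation (14) also gives $\|B_s(t)\Psi\|\le C[1+\sqrt\kappa M(t)]$.

Define $X_s^u=\sum_jc_{sj}(a_je^{i\Omega_ju}+a_j^\dagger e^{-i\Omega_ju})$. Integrating eq. (16) backwards from $t$ yields

$$\big\|[X_s(t-u)-X_s^u(t)]\Psi\big\|\le C(1+u)(g+\sqrt\kappa)M(t).$$

We insert this in eq. (15) and use the Cauchy–Schwarz inequality. With $Z_s=\int_0^\infty du\,G_s(u)X_s^u$, we find

$$\begin{gathered}
\frac{d\langle O\rangle}{dt}=i\langle[H_S,O]\rangle+\kappa\langle\mathcal RO\rangle+\kappa R_O,\qquad
\mathcal RO=\sum_s\big([X_s,O]Z_s-Z_s^\dagger[X_s,O]\big),\\
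|R_O|\le C\big[g+\sqrt\kappa+\zeta(t)\big]M(t)L_O .
\end{gathered}\tag{17}$$

Here $\zeta(t)=\sum_s\int_t^\infty du\,|G_s(u)|$ is integrable. The number $L_O$ bounds the norms of $[X_s,O](t)\Psi$ and $[X_s,O]^\dagger(t)\Psi$.

We first use eq. (17) to bound $M$. For $O=H_S$, the commutator is $\sum_jc_{sj}\Omega_j(a_j-a_j^\dagger)$ plus $g$ times an operator at most linear in the resonance operators. Thus $L_O\le CM$ and

$$\langle\mathcal RH_S\rangle=-\sum_j\gamma_j\Omega_j(\langle N_j\rangle-\bar n_j)+\langle Q\rangle+O(gM^2).$$

The operator $Q$ is a fixed Hermitian combination of the $a_ja_k$, the $a_j^\dagger a_k^\dagger$, and the $a_j^\dagger a_k$ with $j\ne k$. Each of these oscillates at a non-zero frequency under $H_0$, so $Q=i[H_0,W]$ for a fixed Hermitian quadratic operator $W$. By eq. (16), $d\langle W\rangle/dt=\langle Q\rangle+O((g+\sqrt\kappa)M^2)$.

The function $F=\langle H_S-\kappa W\rangle$ differs from $\sum_j\Omega_j\langle N_j\rangle$ by at most $C+C(g+\kappa)M^2$. It follows that

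$$\dot F\le-\kappa\gamma F+C\kappa\big\{1+[g+\sqrt\kappa+\zeta(t)]M^2\big\},\qquad\gamma=\min_j\gamma_j .$$

Integration gives $M(t)^2\le C+C(g+\sqrt\kappa)M(t)^2$. Hence, for small $g$ and $\kappa$,

$$M(t)\le C\qquad\text{for all }t\ge0.\tag{18}$$

### Long-time limit

Take any sequence of parameters $(g,\kappa,t_0)$ as in eq. (5), with any admissible initial states. It suffices to prove convergence along a subsequence.

Let $\sigma(t)$ be the state of the atom and the resonances, and put $\sigma_{\mu\nu}=\langle\psi_\mu(g)|\sigma|\psi_\nu(g)\rangle$. We denote the limiting eigenvectors by $|\mu\rangle$ and their $H_0$ energies by $\varepsilon^0_\mu$. For $O=|\psi_\nu(g)\rangle\langle\psi_\mu(g)|$, the commutators $[X_s,O]$ are uniformly bounded. Moreover, $\mathcal RO$ converges in norm to a finite combination of operators $|\nu'\rangle\langle\mu'|$. At late times, eqs. (17) and (18) therefore give

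$$\dot\sigma_{\mu\nu}=-i(\varepsilon_\mu-\varepsilon_\nu)\sigma_{\mu\nu}+\kappa\sum_{\mu'\nu'}R_{\mu\nu,\mu'\nu'}\,\sigma_{\mu'\nu'}+o(\kappa),\tag{19}$$

where the sum is finite and its coefficients are fixed.

We now average over fast phases, as in the weak-coupling limit of Davies [21]. Along a subsequence, every ratio $(\varepsilon_\mu-\varepsilon_\nu-\varepsilon_{\mu'}+\varepsilon_{\nu'})/\kappa$ has a finite or infinite limit. We write $(\mu,\nu)\sim(\mu',\nu')$ when the limit is finite. By (D), every gap is much larger than $\kappa$. Thus the diagonal pairs form one equivalence class, and within any class either index determines the other.

The functions

$$\tilde\sigma_{\mu\nu}(\tau)=e^{i(\varepsilon_\mu-\varepsilon_\nu)\tau/\kappa}\,\sigma_{\mu\nu}(t_0+\tau/\kappa)$$

are bounded and have bounded derivatives, by eq. (19). Along a further subsequence they converge locally uniformly. Since $\kappa t_0\to\infty$, the limits are defined for all real $\tau$. We keep the same symbols for them. In the integrated form of eq. (19), the terms from inequivalent pairs disappear after an integration by parts.

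The surviving terms involve the rates

$$w_{\mu\mu'}=\sum_j\gamma_j\Big[(1+\bar n_j)|\langle\mu'|a_j|\mu\rangle|^2+\bar n_j|\langle\mu'|a_j^\dagger|\mu\rangle|^2\Big],\qquad\Gamma_\mu=\sum_{\mu'}w_{\mu\mu'} .$$

There are no cross terms between resonances, because the $\Omega_j$ are distinct. The parts $-OX_sZ_s-Z_s^\dagger X_sO$ of $\mathcal RO$ leave one index unchanged. They survive only for $(\mu',\nu')=(\mu,\nu)$, with a coefficient of real part $-(\Gamma_\mu+\Gamma_\nu)/2$. The parts $X_sOZ_s+Z_s^\dagger OX_s$ give, up to a phase, the coefficient

$$\sum_sS_s(\varepsilon^0_{\mu'}-\varepsilon^0_\mu)\,\langle\mu|X_s^0|\mu'\rangle\langle\nu'|X_s^0|\nu\rangle .$$

Its modulus is at most $\sqrt{w_{\mu'\mu}w_{\nu'\nu}}$, by the Cauchy–Schwarz inequality. With $\pi_\mu=\tilde\sigma_{\mu\mu}$, we obtain

$$\frac{d\pi_\mu}{d\tau}=\sum_{\mu'}w_{\mu'\mu}\pi_{\mu'}-\Gamma_\mu\pi_\mu,\tag{20}$$

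and, for almost every $\tau$,

$$\frac{d|\tilde\sigma_{\mu\nu}|}{d\tau}\le-\frac{\Gamma_\mu+\Gamma_\nu}2|\tilde\sigma_{\mu\nu}|+\sum_{(\mu',\nu')\sim(\mu,\nu)}\sqrt{w_{\mu'\mu}w_{\nu'\nu}}\;|\tilde\sigma_{\mu'\nu'}|.\tag{21}$$

The bound (18) prevents probability from escaping to high energy. It gives, for all $\tau$,

$$\sum_\mu\pi_\mu=1,\qquad\sum_\mu\varepsilon_\mu^0\,\pi_\mu\le C.\tag{22}$$

Note also that $\Gamma_\mu\le C(1+\varepsilon^0_\mu)$.

Consider the state

$$\sigma_*=\sum_mp_m|m\rangle\langle m|\otimes\bigotimes_j(1-e^{-\Omega_j/T_j})\,e^{-\Omega_jN_j/T_j}.$$

Equation (6) says precisely that $\sigma_*$ gives equal weights to $\alpha_e$ and $\beta_e$. Hence $\sigma_*$ is diagonal in the basis $|\mu\rangle$. Since $a_j\sigma_*=e^{-\Omega_j/T_j}\sigma_*a_j$, its eigenvalues satisfy $\pi^*_\mu w_{\mu\mu'}=\pi^*_{\mu'}w_{\mu'\mu}$.

The Markov chain (20) is irreducible. One-photon jumps connect all states of a given atomic level, and the doublets $\psi_e^\pm$ connect the levels along the tree. The chain is non-explosive, because its rates grow at most linearly with the number of jumps made. For an irreducible, non-explosive chain with invariant probability $\pi^*$, the transition probabilities obey $P_{\mu\nu}(\tau)\to\pi^*_\nu$ (ref. [22], Theorem 3.6.2).

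Iterating the integral form of eq. (20) and dropping the non-negative remainder gives

$$\pi_\nu(0)\ge\sum_\mu\pi_\mu(-\tau)P_{\mu\nu}(\tau).$$

By eq. (22), the right-hand side tends to $\pi^*_\nu$ as $\tau\to\infty$. Both distributions are normalized, so $\pi(0)=\pi^*$.

For the coherences, let $y=\sum|\tilde\sigma_{\mu\nu}|$, summed over one off-diagonal class. We have $|\tilde\sigma_{\mu\nu}|\le(\pi_\mu+\pi_\nu)/2$, and $\varepsilon^0_\mu-\varepsilon^0_\nu$ is constant in the class. Thus $y\le1$, and eq. (22) allows us to sum eq. (21) term by term:

$$\frac{dy}{d\tau}\le-\sum\Delta_{\mu\nu}|\tilde\sigma_{\mu\nu}|,\qquad
\Delta_{\mu\nu}=\frac{\Gamma_\mu+\Gamma_\nu}2-\sum_{(\mu',\nu')\sim(\mu,\nu)}\sqrt{w_{\mu\mu'}w_{\nu\nu'}} .$$

The inequality between arithmetic and geometric means gives $\Delta_{\mu\nu}\ge0$. Equality requires the jumps out of $\mu$ and out of $\nu$ to be matched one to one within the class, with equal rates. Matched jumps have the same unperturbed frequency, so they concern the same resonance and the same direction. Summing their rates shows that $\mu$ and $\nu$ have the same mean photon number in every resonance. A doublet state has a half-integer mean number in one of its two resonances, so only two cases remain.

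1. The states are $|m,\mathbf r\rangle$ and $|m',\mathbf r\rangle$ with $m\ne m'$. Adding a photon to resonance $j$ changes their Bohr frequency by $g^2\lambda_j^2[\chi_m(\Omega_j)-\chi_{m'}(\Omega_j)]+O(g^3)$. By eq. (13) this is much larger than $\kappa$, so these jumps are unmatched.
2. The states are $\psi_e^+$ and $\psi_e^-$, with Bohr frequency of order $g^{2\ell+1}$. Adding a photon leads only to product states outside the doublets. Two such states either coincide or are separated by at least a constant times $g^2$. These jumps are again unmatched.

Hence $\Delta_{\mu\nu}>0$ for all $\mu\ne\nu$. Given $\epsilon>0$, eq. (22) provides a finite set of pairs outside which the terms of $y$ sum to less than $\epsilon$, for all $\tau$. If $\Delta>0$ is the least $\Delta_{\mu\nu}$ on this set, then $dy/d\tau\le-\Delta(y-\epsilon)$. Since $y$ is bounded on the whole real line, this forces $y\le\epsilon$. Therefore $y=0$.

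Every matrix element of $\sigma(t_0)$ thus tends to that of $\sigma_*$. Together with eq. (18), this implies convergence in trace norm. Tracing over the resonances proves eq. (5).

The set of states obtained in this way is the largest possible for the model (2) at weak dipole coupling. Indeed, the Heisenberg equation and eq. (18) give $\dot\rho_{mm'}=-i(E_m-E_{m'})\rho_{mm'}+O(g)$, whether or not eq. (4) holds. The long-time average of every atomic coherence is therefore $O(g)$.

## Analysis of two examples

Consider first a two-level atom of frequency $\omega$. By eq. (7), its limiting internal temperature $T_A$ satisfies

$$\frac1{T_A}=\frac1{T_{\bar e}}+\frac{\ell\,\Omega_e}{\omega}\Big(\frac1{T_{\bar e}}-\frac1{T_e}\Big).\tag{23}$$

A source at $T_{\max}$ and a target at $T_{\min}$ give $T_A<T_{\min}$. The opposite assignment gives $T_A<0$ as soon as $\ell\Omega_e/\omega>T_{\min}/(T_{\max}-T_{\min})$. For resonances close to the atomic line, this condition reads $T_{\max}/T_{\min}>1+1/\ell$. Both outcomes are excluded by eq. (1).

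In the cooling configuration, eq. (23) coincides with the virtual temperature of the optimal single-cycle machine of ref. [6] with $2\ell+2$ levels and maximal gap $\Omega_e$. Here the photon ladders of two linear resonances supply these levels for every $\ell$. Bounds for finite machines [6,7] are not contradicted, since the ladders are infinite.

For $\ell=1$, write $x=\Omega_{\bar e}-\omega$. The three orderings in eq. (11) give

$$\frac{\mathcal A_e}{D_{12}|D_{12}|^2}=-\frac1{x^2}+\frac1{2\Omega_{\bar e}x}+\frac1{2\Omega_{\bar e}x}=-\frac{\omega}{\Omega_{\bar e}\,x^2}.$$

In terms of the one-photon couplings $g_j=g\lambda_j|D_{12}|$, the leading doublet splitting is

$$2\sqrt2\,\frac{g_e\,g_{\bar e}^2\,\omega}{\Omega_{\bar e}(\Omega_{\bar e}-\omega)^2}.\tag{24}$$

The regime (5) requires linewidths well below this value. The field then keeps its memory for longer than a three-photon Rabi period. This is why the Born–Markov approximation fails even though the dipole coupling is small.

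As a second example we take the $\Lambda$ atom with the parameters used for cooling in ref. [1]: $\omega_{31}\simeq1360$ K, $\omega_{32}\simeq1140$ K, $T_{\min}=170$ K and $T_{\max}=570$ K. To favour a given level, we assign the extreme temperatures so that each transition pushes population towards it. The first row of the table is the best that eq. (1) allows for any body. The other rows evaluate eq. (6) for four resonances, letting $\Omega_e$ approach $\omega_e$ after the limit (5).

| | $1-\rho_{11}$ | $1-\rho_{22}$ | $1-\rho_{33}$ |
|---|---|---|---|
| Born–Markov optimum | $2.8\times10^{-3}$ | $1.4\times10^{-2}$ | $0.95$ |
| Eq. (6), $\ell=1$ | $1.3\times10^{-6}$ | $1.2\times10^{-5}$ | $9.6\times10^{-2}$ |
| Eq. (6), $\ell=2$ | $4.5\times10^{-9}$ | $1.0\times10^{-7}$ | $7.5\times10^{-4}$ |

Already for $\ell=1$, the errors in preparing the two lower levels drop by three orders of magnitude. The largest population of the top level rises from about $5\%$ to about $90\%$.

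## Conclusions

We have determined the steady states that an atom with distinct levels and transition frequencies can approach when it is weakly coupled to a resonant body out of thermal equilibrium. For any non-zero temperature difference, they are all the mixtures of its levels. The partial cooling and inversion of ref. [1] can thus be made arbitrarily close to perfect, for the same atom and temperatures, with no drive and no nonlinear element other than the atom. The proof follows the exact evolution and includes counter-rotating terms, spectator resonances and direct atomic decay.

The result is an existence statement within the resonance model (2). We have not designed a particular geometry or material, and we have not obtained a rate for the convergence in eq. (5). Small temperature differences call for large $\ell\Omega_e$. We then expect slow relaxation, since the atom must wait for a rare thermal fluctuation, and large $\ell$ also demands very narrow lines. The three-photon case is the natural one to test, with Rydberg atoms in two-mode cavities [14] or with an artificial atom coupled to two resonators terminated by resistors at different temperatures.
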